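# Asymptotic speeds and profiles of all transition fronts for non-autonomous monostable equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=u_{xx}+f(t,u)$ when $f$ has monostable limits as $t\to\pm\infty$. Under a Dini condition at $u=0$, we prove that every transition front has past and future speeds and converges to travelling waves at both ends of time, and we determine the admissible speeds. This proves a conjecture of Hamel and Rossi. We need no concavity, no KPP condition and no rate of convergence of $f$. When the past limit is pushed, the set of admissible future speeds can be disconnected.

## 1. Setting and results

Consider
$$u_t=u_{xx}+f(t,u),\qquad (t,x)\in\mathbb R^2. \tag{1}$$
Call $F\in C^1([0,1])$ *monostable* if $F(0)=F(1)=0$, $F>0$ on $(0,1)$ and $F'(0)>0$. We always assume:

**(H)** $f$ is $C^1$ and uniformly Hölder continuous on $\mathbb R\times[0,1]$, $K:=\sup|f_u|<\infty$, and $f(t,0)=f(t,1)=0$. There are monostable $f_\pm$ such that $f(t,s)/f_\pm(s)\to1$ as $t\to\pm\infty$, uniformly in $s\in(0,1)$.

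Put $g(t,s)=f(t,s)/s$, $\mu(t)=f_u(t,0)$ and $\mu_\pm=f_\pm'(0)$. We call $f$ *KPP* if $g$ is nonincreasing in $s$. A *transition front* is a solution $0<u<1$ such that, for some function $X$,
$$\lim_{y\to-\infty}u(t,X(t)+y)=1,\qquad \lim_{y\to+\infty}u(t,X(t)+y)=0,\qquad\text{uniformly in }t. \tag{2}$$
Its past and future speeds are $c_\pm=\lim_{t\to\pm\infty}X(t)/t$, if these limits exist.

### Previous results

Particular fronts were constructed in [BH2, NR, N]. For KPP nonlinearities with $f(t,s)\ge\mu(t)s-Cs^{1+\theta}$, Hamel and Rossi [HR1, Theorem 1.3] constructed fronts with all speeds satisfying
$$c_-\ge2\sqrt{\mu_-},\qquad c_+\ge k+\frac{\mu_+}{k},\qquad k=\min\Big\{\sqrt{\mu_+},\ \tfrac12\Big(c_--\sqrt{c_-^2-4\mu_-}\Big)\Big\}. \tag{3}$$
Their converse [HR1, Theorem 1.4] involves the rate conditions

**(R±)** $\ \sup_s|f(t,s)/f_\pm(s)-1|\in L^1(\mathbb R_\pm)$.

It assumes that $f$ is KPP, that $f_-$ is $C^2$ and concave, and (R−). It gives (3) for the lower limits of $X(t)/t$. If moreover $\liminf_{t\to-\infty}X(t)/t>2\sqrt{\mu_-}$, it gives the existence of $c_\pm$ and, under (R+), the convergence of the profiles. Hamel and Rossi conjectured that this non-criticality assumption is unnecessary, and asked whether (R±) are needed. The autonomous conjectures are in [HR2].

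Their proof uses the partial classification of entire solutions in [HN]. Guo, Wang and Zhou [GWZ] recently completed that classification, including the critical speed, for *autonomous, concave, $C^2$* nonlinearities. I claim no novelty in that case. Their theorem does not cover non-concave or time-dependent nonlinearities.

### New results

For monostable $F$, let $c^*$ be the minimal wave speed. For $c\ge c^*$, let $\phi_c(x-ct)$ be the decreasing travelling wave with $\phi_c(0)=1/2$. Let $\ell\le L$ be the roots of $k^2-c^*k+F'(0)=0$. Then $F$ is *pulled* if $\ell=L$ and *pushed* if $\ell<L$. Define
$$\gamma(k)=k+F'(0)/k\quad(0<k\le\ell),\qquad \gamma(k)=c^*\quad(k\ge\ell).$$
An index $\pm$ refers to $F=f_\pm$. Our only further hypothesis is a Dini condition:

**(D±)** $\ |g(t,s)-\mu(t)|\le\omega(s)+\zeta(t)$ for $\pm t\ge0$, where $\zeta\in L^1(\mathbb R_\pm)$, and $\omega\ge0$ is continuous and nondecreasing with $\int_0^1\omega(s)\,ds/s<\infty$.

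The hypotheses of [HR1, Theorem 1.3] imply both (D+) and (D−). Those of [HR1, Theorem 1.4] imply (D−). No rate of convergence is imposed: one may take $f=\mu(t)s(1-s)$ with $\mu(t)\to\mu_\pm$ arbitrarily slowly.

**Theorem 1.** *Assume (H), (D−) and (D+).*

**(a)** *Let $u$ be any transition front. Then $u_x<0$, and $\lambda=\lim_{x\to+\infty}(-u_x/u)(t,x)$ exists and is independent of $t$. There is $\kappa$ with*
$$0<\lambda\le\kappa\le\ell_-\qquad\text{or}\qquad(\kappa,\lambda)=(\ell_-,L_-), \tag{4}$$
*such that, for $c_-=\gamma_-(\kappa)$, $c_+=\gamma_+(\lambda)$ and $X$ defined by $u(t,X(t))=1/2$,*
$$X'(t)\to c_\pm,\qquad u(t,X(t)+\cdot)\to\phi^\pm_{c_\pm}\ \text{ in }C^2(\mathbb R)\qquad\text{as }t\to\pm\infty. \tag{5}$$

**(b)** *Every pair (4) is realized by a transition front, with the possible exception of $(\ell_-,\ell_-)$ when $f_-$ is pushed.*

**(c)** *The limits $f_\pm$ alone do not determine whether the exceptional pair is realized. Let $f=s(1-s)(\mu(t)+2s)$ with $\mu_-=1/4$ and $\mu_+=4$. The set of future speeds of transition fronts is*

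- *$\{5\}\cup(65/4,\infty)$ if $\mu(t)=1/4$ for $t\le-1$;*
- *$\{5\}\cup[65/4,\infty)$ if $\mu(t)=1/4+|t|^{-1/2}$ for $t\le-1$.*

In the KPP case $\ell_\pm=L_\pm=\sqrt{\mu_\pm}$, and (4) gives exactly (3).

**Corollary 2.** *Let $f=F(u)$ be monostable and satisfy the Dini condition. Every transition front satisfies (5), and the admissible speeds are exactly $c^*\le c_-\le c_+<\infty$. If $c_-=c_+$, including the case $c_\pm=c^*$, the front is a travelling wave.*

The next statement does not assume (D+), and so contains the conjecture of [HR1] under its original hypotheses.

**Theorem 3.** *Let $f$ be KPP and satisfy (H) and (D−). Every transition front has past and future speeds, they satisfy (3), and (5) holds as $t\to-\infty$. If either (D+) or (R+) holds, then (5) also holds as $t\to+\infty$.*

The main tool is Proposition 10. Ahead of the front, $u$ is, up to a factor close to $1$, a superposition of linear exponential modes plus a steep remainder. This replaces the nonlinear classification of entire solutions.

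## 2. Preliminaries

Solutions take values in $[0,1]$. The letters $C$ and $\beta$ denote large and small positive constants, and $a\asymp b$ means $C^{-1}b\le a\le Cb$. We write $w=-u_x/u$ and
$$M(t)=\int_0^t\mu,\qquad E_k(t,x)=e^{-kx+k^2t+M(t)}.$$
"Ahead of the front" means as $x-X(t)\to+\infty$, uniformly in the times considered. By Schauder estimates, translates of solutions are precompact in $C^{1,2}_{loc}$.

Condition (D±) implies $|f_\pm(s)/s-\mu_\pm|\le\omega(s)$. We may assume $\omega(1)>0$, and we replace $\zeta$ by $\sup_s(|g-\mu|-\omega)_+$. Then $\zeta$ is continuous on $\mathbb R$ and tends to $0$ at the relevant end.

Let $G_\tau$ be the heat kernel. For $z=u$, for $z=1-u$, and for $z=-u_x$ if $u$ is nonincreasing, comparison gives
$$e^{-K\tau}G_\tau*z(t)\le z(t+\tau)\le e^{K\tau}G_\tau*z(t). \tag{6}$$
If (2) holds for $t\le T$, it follows that for such times and every $R$,
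$$|X(t)-X(s)|\le C(1+|t-s|),\qquad \inf_{x\le X(t)+R}u>0,\qquad \inf_{|x-X(t)|\le R}(-u_x)>0. \tag{7}$$
The infima are over both $t$ and $x$, and the last assertion requires $u$ to be nonincreasing in $x$.

A *profile* is a $C^1$ bijection $a:\mathbb R\to(0,1)$ with $a'<0$. It is determined up to translation by $P_a(s)=-a'(a^{-1}(s))$. Write $P_c=P_{\phi_c}$, so that $P_c'+F/P_c=c$.

A solution whose time slices are profiles *converges in shape* to $\phi_c$ if $u(t,X(t)+\cdot)\to\phi_c$ locally uniformly, where $u(t,X(t))=1/2$. By monotonicity and parabolic estimates, this is equivalent to convergence in $C^2(\mathbb R)$, and to $P_{u(t)}\to P_c$ locally uniformly in $(0,1)$. It implies $X'=-(u_{xx}+f)/u_x\to c$.

Say that $a$ is *steeper* than $b$ if there are no $h$ and $x_1<x_2$ with $a(x_1)<b(x_1+h)$ and $a(x_2)>b(x_2+h)$. This relation passes to pointwise limits. For profiles it means $P_a\ge P_b$. The step function $\mathbf 1_{x<0}$ is steeper than every function with values in $[0,1]$.

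We use three classical facts.

**(F1)** [AW, HaR] For monostable $F$, the wave $\phi_c$ is unique and is a profile. By compactness it therefore depends continuously on $c\ge c^*$. One has $P_{c^*}(s)/s\to L$ as $s\to0$. Nonzero solutions of the autonomous Cauchy problem tend to $1$ uniformly on $|x|\le ct$ for each $c<c^*$.

**(F2)** [KPP, A] If one solution of (1) is steeper than another at some time, it remains so at later times.

**(F3)** [KPP, U, P] For monostable $F$, the solution with datum $\mathbf 1_{x<0}$ converges in shape to $\phi_{c^*}$. By (F2), $\phi_{c^*}$ is therefore steeper than every time slice of every ancient solution.

## 3. Forward convergence and a Liouville theorem

**Lemma 4 (barriers).** *Fix a sign and assume (D±). Let $0<k<\sqrt{\mu_\pm}$ and $\varepsilon_0>0$. On a half-line $\pm t\ge T$ there is a subsolution $\underline u\asymp\min(1,E_k)$ with $\underline u\le\min(\varepsilon_0,E_k)$. If $k<\ell_\pm$, there is also a supersolution $\overline u\asymp\min(1,E_k)$ with $\overline u\ge\min(1,E_k)$.*

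*Proof.* Let $F=f_\pm$. If $\Phi'=-p(\Phi)$ with $p>0$, then $\Phi(x-Y(t))$ is a supersolution (subsolution) when
$$\mathcal D:=p'(s)+f(t,s)/p(s)-Y'(t)$$
is nonpositive (nonnegative) for almost every $s$ in its range. For small $\theta>0$ set
$$\Omega(s)=s^\theta\Big(\omega(1)+\theta\int_s^1\omega(\tau)\tau^{-1-\theta}d\tau\Big).$$
Then $\Omega\ge\omega$, $0\le s\Omega'\le\theta\Omega$ and $\int_0^1\Omega\,ds/s<\infty$.

Take $Y'=k+m(t)/k$ and $p=ks(1+r(s))$, where $r$ is a constant multiple of $\Omega$. Then
$$\mathcal D=\frac{g-m-rB}{k(1+r)},\qquad B=m-k^2(1+s\Omega'/\Omega)(1+r).$$
The Dini property of $\Omega$ gives $\Phi(y)\asymp e^{-ky}$ as $y\to+\infty$. If $|m-\mu|=\zeta$, then $e^{-k(x-Y(t))}\asymp E_k$ on the half-line.

*Subsolution.* Choose $\theta$ with $k^2(1+\theta)<\mu_\pm$. Take $m=\mu-\zeta$ and $r=-A\Omega$ on $(0,s_A)$, where $s_A$ is the first zero of $1+r$. For large $A$ and $|t|$ we have $s_A\le\varepsilon_0$ and $B\ge1/A$. Since $g-m\ge-\Omega$, we get $\mathcal D\ge0$.

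*Supersolution.* Since $kL<\ell L=\mu_\pm$, we can choose $\theta$ with $k(1+\theta)(L+2\theta)<\mu_\pm$ and $c^*+\theta<\gamma(k)$. Take $m=\mu+\zeta$ and
$$p(s)=\min\{ks(1+A\Omega(s)),\ P_{c^*}(s)+\theta s\}.$$
The first expression is the smaller one near $0$. If $A$ is large, it can be the smaller one only for small $s$, and there $k(1+A\Omega)\le L+2\theta$. Hence $B\ge1/A$ and $\mathcal D\le0$ there, for large $A$ and $|t|$. Where the second expression is the smaller one,
$$\mathcal D\le c^*+\theta+\frac{|f(t,s)-F(s)|}{\theta s}-Y'<0$$
for large $|t|$. As $p(1)>0$, $\Phi$ reaches $1$ at a finite point, and we extend it by $1$ to the left.

Translations in $x$ give the stated inequalities. ∎

**Lemma 5.** *Assume (D+) and let $0<k<\ell_+$. For large $T$, every solution $U$ such that $U(T)$ is a profile with $P_{U(T)}(s)=ks$ near $0$ converges in shape to $\phi^+_{\gamma_+(k)}$ as $t\to+\infty$.*

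*Proof.* Comparison with translates of the barriers gives $U\asymp\min(1,E_k)$. Let $c=\gamma_+(k)$, $t_n\to+\infty$ and $E_k(t_n,x_n)=1$. A subsequence of $U(t_n+t,x_n+ct+y)$ converges to an entire solution of
$$v_t=v_{yy}+cv_y+f_+(v),\qquad v_y\le0,\qquad v\asymp\min(1,e^{-ky}).$$
It suffices to show that $v$ is independent of $t$. We use sliding, as in [BH1].

An ancient solution with positive infimum equals $1$, by comparison with the ODE. Hence, by compactness, $v\to1$ as $y\to-\infty$, uniformly in $t$. Limits of translates of $e^{ky}v$ with $y\to+\infty$ are bounded entire solutions of $z_t=z_{yy}+(c-2k)z_y$, hence positive constants. So, for fixed $\tau\in\mathbb R$ and $v^h(t,y):=v(t+\tau,y-h)$,
$$v^h/v\to e^{kh}\quad\text{as }y\to+\infty,\text{ uniformly in }t. \tag{8}$$

Since $f_+'(1)\le0$, we can choose $R$ so that $f_+'(s)\le c^2/8$ for $s\ge\inf_{y\le-R}v$. If $h\ge0$ and $v\le v^h$ for $y\ge-R$, then $v\le v^h$ everywhere. Indeed, on $y\le-R$, $t\ge t_0$, the maximum principle gives
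$$v-v^h\le e^{-c(y+R)/2-c^2(t-t_0)/8},$$
and we let $t_0\to-\infty$. With (8), this shows that $v\le v^h$ for large $h$.

Let $h_*\ge0$ be the least such $h$, and suppose $h_*>0$. By (8) and monotonicity, there is $R'$ such that $v\le v^h$ for $y\ge R'$ and $h\ge h_*/2$. On the strip $-R\le y\le R'$ we have $\inf(v^{h_*}-v)>0$. Otherwise the strong maximum principle, applied to a limit of time translates, would contradict (8). So $h_*$ can be decreased, which is absurd.

Thus $v(t,\cdot)\le v(t+\tau,\cdot)$ for all real $t$ and $\tau$, and $v$ is independent of $t$. ∎

**Proposition 6.** *Assume (D+). Suppose each $u(t)$ is a profile with $w(t,+\infty)=\lambda>0$. Then $u$ converges in shape to $\phi^+_{\gamma_+(\lambda)}$ as $t\to+\infty$.*

*Proof.* Let $0<k<\ell_+$ with $k\ne\lambda$. For large $T$, modify $P_{u(T)}$ so that it equals $ks$ near $0$, lowering it if $k<\lambda$ and raising it if $k>\lambda$. By (F2) and Lemma 5, locally uniformly in $(0,1)$,
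$$\liminf_{t\to+\infty} P_{u(t)}\ge P_{\gamma_+(k)}\quad(k<\lambda),\qquad \limsup_{t\to+\infty} P_{u(t)}\le P_{\gamma_+(k)}\quad(k>\lambda).$$
If $\lambda<\ell_+$, let $k\to\lambda$ from both sides. Otherwise let $k\uparrow\ell_+$ in the first inequality. The opposite bound then follows from (F3), applied to limits of $u(t_n+t,X(t_n)+x)$. ∎

**Proposition 7 (Liouville theorem).** *Let $f=F(u)$ be monostable and satisfy the Dini condition. Let $0<u<1$ be a solution for $t\le T$ that is nonincreasing in $x$ and satisfies (2) for $t\le T$.*

1. *If $\liminf w\ge\ell$ ahead of the front, then $u$ is a travelling wave of speed $c^*$.*
2. *If $w\to\kappa\in(0,\ell)$ ahead of the front, then $u$ is a travelling wave of speed $\gamma(\kappa)$.*

*Proof.* Put $\kappa=\ell$ in the first case, and let $0<k<\kappa$. By the hypothesis and (7), there is a profile $U_0$ with $P_{U_0}=ks$ near $0$ and $P_{U_0}\le\inf_tP_{u(t)}$. Let $U$ be the solution with datum $U_0$ at time $0$. Applying (F2) from time $t-\tau$ gives $P_{u(t)}\ge P_{U(\tau)}$. Letting $\tau\to\infty$, Lemma 5 gives $P_{u(t)}\ge P_{\gamma(k)}$. Hence $P_{u(t)}\ge P_{\gamma(\kappa)}$.

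By (F3), $P_{u(t)}\le P_{c^*}$, which gives equality in the first case. In the second case, let $\kappa<k<\ell$. Interpolating between $ks$ near $0$ and $P_{c^*}$ away from $0$ gives a profile with $P_{U_0}\ge\sup_tP_{u(t)}$. The same argument yields $P_{u(t)}\le P_{\gamma(k)}$, and we let $k\downarrow\kappa$.

So each $u(t)$ is a translate of $\phi_{\gamma(\kappa)}$, and the equation determines its speed. ∎

## 4. The behaviour in the past

In Sections 4 and 5 we assume (D−), and $c^*,\ell,L,\gamma,\phi_c$ refer to $f_-$.

A *past front* is an entire solution $0<u<1$ that satisfies (2) for $t\le0$ and, for some $\delta\in(0,\ell)$,
$$u(t,X(t)+y)\le Ce^{-\delta y}\qquad(t\le0). \tag{9}$$
We choose $X$ with $u(t,X(t))=1/2$. By (6), these properties extend to every half-line $t\le T$, so the origin of time is arbitrary.

**Lemma 8.** *Every transition front is a past front.*

*Proof.* Choose $s_0,\beta>0$ such that $g(t,s)\ge2\beta$ for $s\le s_0$ and large $|t|$. Put $D=\pi/(2\sqrt\beta)$, $x=X(t)+y$ and
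$$I(\tau)=\int_{-D}^Du(\tau,x+z)\cos(\sqrt\beta z)\,dz.$$
By (2) and (7), for large $y$ we have $u\le s_0$ on $[t,t+y/C]\times[x-D,x+D]$. On this time interval, integration by parts gives $I'\ge\beta I$, except on a fixed bounded set of times, where $I'\ge-(K+\beta)I$. As $I\le2D$, we get $I(t)\le C'e^{-\beta y/C}$. Finally $u(t,x)^2\le C''I(t)$, because $u_x$ is bounded. ∎

For the rest of this section $u$ is a past front.

**Lemma 9.** *The following hold for $s\le t\le0$ and $y\ge0$.*

1. *If $0<c<c^*$, then $X(t)-X(s)\ge c(t-s)-C$.*
2. *Suppose $X(t)-X(s)\le c(t-s)+C$ for all such $s,t$. If $\Lambda>c/2$ and $\Lambda^2-c\Lambda+\mu_->0$, then $u(t,X(t)+y)\ge\beta e^{-\Lambda y}$.*
3. *If $\sigma,\Lambda\in(\ell,L)$ and $u(t,X(t)+y)\le Ce^{-\sigma y}$ for all such $t,y$, then $u(t,X(t)+y)\le C'e^{-\Lambda y}$.*

*Proof.* By (6) and (7) it suffices to consider very negative times.

(1) Choose $\varepsilon>0$ with $c<\sqrt{1-\varepsilon}\,c^*$, the minimal speed of $(1-\varepsilon)f_-$. By (F1), the solution for this nonlinearity with datum $\frac12\mathbf 1_{x<0}$ is at least $1/4$ on $x\le c\tau-C$ at every time $\tau\ge0$. Place a translate of this datum below $u(s)$, compare, and use (2).

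(2) This is a uniform version of [HR1, Theorem 2.6]. Fix $t_0$, and put $y=x-X(t_0)-c(t-t_0)$ and $y_0=1/(2\Lambda-c)$. For $s<t\le t_0$ and $y\ge y_0$, the function $z=\beta\exp\big(-\Lambda y-\frac{y^2}{4(t-s)}\big)$ satisfies
$$\frac{z_t-z_{yy}-cz_y}{z}=c\Lambda-\Lambda^2+\frac{1-(2\Lambda-c)y}{2(t-s)}\le c\Lambda-\Lambda^2<\mu_-.$$
So $z$ is a subsolution for small $\beta$. It vanishes at $t=s$, and by (7) it lies below $u$ on $y=y_0$, with $\beta$ independent of $s$ and $t_0$. Compare and let $s\to-\infty$.

(3) Choose $c<c^*$ and $\varepsilon>0$ with $k^2-ck+\mu_-+2\varepsilon\le0$ for $k=\sigma$ and $k=\Lambda$. Put $y=x-X(t_0)-R-c(t-t_0)$. By part 1, for $R$ large and independent of $t_0$, we have $x-X(t)\ge y$ and $g(t,u)\le\mu_-+\varepsilon$ on $\{y\ge0,\ t\le t_0\}$. The maximum principle gives $u\le e^{-\Lambda y}+Ce^{-\sigma y-\varepsilon(t-s)}$ there for $t\ge s$. Let $s\to-\infty$. ∎

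**Proposition 10 (representation).** *There is a nonnegative Radon measure $\nu$ on $[\delta,c^*/2)$ with the following property. Put $d\nu_t(k)=E_k(t,X(t))\,d\nu(k)$. For each $\sigma\in(0,c^*/2)$ there is a bounded function $\varepsilon(R)$, tending to $0$ as $R\to\infty$, such that for all $t\le0$, $R\ge0$ and $y>0$,*
$$e^{-\varepsilon(R)}Z(y)\le u(t,X(t)+R+y)\le e^{\varepsilon(R)}Z(y), \tag{10}$$
*where*
$$Z(y)=\int_{k<\sigma}e^{-k(R+y)}\big(1-e^{-2(\sigma-k)y}\big)\,d\nu_t(k)+ye^{-\sigma y}Q(y^2).$$
*The function $Q=Q_{t,R,\sigma}$ is positive, smooth, decreasing and log-convex on $(0,\infty)$.*

*Proof.* Fix $t_0\le0$ and $b=X(t_0)+R$. In the variable $y=x-b-2\sigma(t-t_0)$, the function $z=u/E_\sigma$ solves
$$z_t=z_{yy}+Vz,\qquad V=g(t,u)-\mu(t).$$
By (9) and Lemma 9(1) with $2\sigma<c<c^*$, we have $u\le Ce^{-\delta R-\beta(t_0-t)}$ for $y\ge0$ and $t\le t_0$. Hence, with $\omega$ extended by a constant beyond $1$,
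$$\sup_{y\ge0}|V|\le\omega\big(Ce^{-\delta R-\beta(t_0-t)}\big)+\min\Big\{\zeta(t),\ \sup_{s\le Ce^{-\delta R}}|g(t,s)-\mu(t)|\Big\}.$$
By the Dini condition and dominated convergence, the integral of the right side over $t\le t_0$ is at most some bounded $\varepsilon(R)\to0$, independent of $t_0$.

For $s<t_0$, let $z^s$ solve the heat equation on $y>0$, $t>s$, with the initial and boundary values of $z$. Both functions grow at most exponentially in $y$, so comparison gives $e^{-\varepsilon(R)}z^s\le z\le e^{\varepsilon(R)}z^s$. Put $\tau=t_0-s$ and $x=b+y$. The half-line Green formula reads
$$E_\sigma(t_0,x)\,z^s(t_0,y)=I_s+ye^{-\sigma y}Q_s(y^2),$$
where
$$I_s=e^{M(t_0)-M(s)}\int_{\mathbb R} G_\tau(x-x')\Big(1-e^{-y(x'-b+2\sigma\tau)/\tau}\Big)_+u(s,x')\,dx',$$
$$Q_s(r)=\frac{E_\sigma(t_0,b)}{\sqrt{4\pi}}\int_0^\tau\eta^{-3/2}e^{-r/(4\eta)}z(t_0-\eta,0)\,d\eta .$$
As $s\to-\infty$, $Q_s$ increases to a finite limit $Q$. This limit is the Laplace transform of a positive measure, so it has the stated properties.

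Let $\nu^s$ be the image of $e^{-M(s)}G_{|s|}(x')u(s,x')\,dx'$ under $x'\mapsto k=x'/(2s)$. This measure does not depend on $t_0$, $R$, $\sigma$ or $y$. We have $I_s=\int h_s\,d\nu^s$, where
$$h_s(k)=e^{M(t_0)}\frac{G_\tau(x-2ks)}{G_{|s|}(2ks)}\Big(1-e^{-y(2ks-b+2\sigma\tau)/\tau}\Big)_+\longrightarrow E_k(t_0,x)\big(1-e^{-2(\sigma-k)y}\big)_+$$
locally uniformly in $k$. Moreover $h_s=0$ for $k\ge\sigma+o(1)$. Since $u\le1$ and $|\mu|\le K$, the Gaussian tail bound shows that the region $k\le-\sqrt K-1$ contributes $o(1)$ both to $I_s$ and to the mass of $\nu^s$.

We have $I_s\le e^{\varepsilon(R)}$, the limit of $h_s$ is positive for $k<\sigma$, and $\sigma<c^*/2$ is arbitrary. So the measures $\nu^s$ are bounded on compact subsets of $(-\infty,c^*/2)$ as $s\to-\infty$. Fix one sequence along which they converge vaguely, and call the limit $\nu$. Passing to the limit along it gives (10) for all values of the parameters. Finally, (9) and (10) exclude any mass of $\nu$ below $\delta$. ∎

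Taking $y=1$ in (10) shows that for each $\sigma<c^*/2$, uniformly in $t\le0$,
$$Q(1)\le C_\sigma,\qquad \nu_t([\delta,\sigma])\le C_\sigma. \tag{11}$$
(For the second bound, use $R=0$ and a larger $\sigma$.) If $\nu$ has no mass below $\sigma$, then (10) and the monotonicity of $Q$ give, for $y,h>0$,
$$\int_y^{y+h}w(t,X(t)+R+\eta)\,d\eta\ge\sigma h-\frac hy-2\varepsilon(R). \tag{12}$$

**Lemma 11.** *For $t\le0$, the function $w$ is bounded and Hölder continuous in $x$, uniformly in $t$. If $\nu$ has no mass below $\sigma<c^*/2$, then $\liminf w\ge\sigma$ ahead of the front. Moreover $u_x<0$ everywhere, and $w\ge\beta$ on $\{t\le0,\ x\ge X(t)-1\}$.*

*Proof.* Use (10) with $\sigma=\delta$ and $R=0$, so that the integral term vanishes. Put $\psi=\ln Q$. By (11), (7) and Lemma 9(2), we have $\psi(1)\le C$ and $\psi(y^2)\ge-Cy$ for $y\ge2$. By convexity,
$$0\le\psi(y^2)-\psi((y+1)^2)\le\frac{2y+1}{y^2-1}\big(\psi(1)-\psi(y^2)\big)\le C.$$
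With (7), this gives $u(t,x')\le Cu(t,x)$ whenever $|x-x'|\le1$. By (6), $u\le Cu(t,x)$ on $[t-1,t]\times[x-2,x+2]$. Interior $W^{2,1}_p$ estimates for $u_t-u_{xx}=gu$ bound the $C^{1,1/2}$ norm of $u(t,\cdot)$ on $[x-1,x+1]$ by $Cu(t,x)$. This proves the first assertion.

Consequently, an asymptotic bound on the averages $h^{-1}\int_x^{x+h}w$, valid for every fixed $h>0$, implies the same asymptotic bound on $w$. We use this repeatedly. In particular, (12) gives the second assertion.

Taking $\sigma=\delta$, we find $R$ such that $w\ge\delta/2$ for $x\ge X(t)+R$. Fix $t_1$ and $\alpha\in(0,1)$, and let $\vartheta'=f(t,\vartheta)$ with $\vartheta(t_1)=\alpha$. Then $\vartheta(t)\to0$ as $t\to-\infty$. For very negative $t$, (7) gives $u(t,\cdot)>\vartheta(t)$ on $x\le X(t)+R$, and $u(t,\cdot)$ decreases on the remaining half-line. So $u(t)$ is steeper than the constant $\vartheta(t)$.

By (F2), $u(t_1)$ is steeper than every constant $\alpha$, which means that it is nonincreasing. The remaining claims follow from (6) and (7). ∎

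**Proposition 12.** *As $t\to-\infty$, $u$ converges in shape to $\phi_{\gamma(\kappa)}$ for some $\kappa\in(0,\ell]$, and $\operatorname{supp}\nu\subset[\delta,\kappa]$. If $\kappa<\ell$, the total mass $|\nu_t|$ satisfies $|\nu_t|\asymp1$ for $t\le0$.*

*Proof.* **Step 1: concentration.** Suppose $\nu\ne0$, and let $\kappa_0=\sup\operatorname{supp}\nu$. Put $q(t)=X(t)/t$. As $t\to-\infty$, Lemma 9(1) gives $\liminf q\ge c^*$, and uniformly in $k\in[\delta,c^*/2)$,
$$E_k(t,X(t))=\exp\Big(k|t|\big[q(t)-k-\mu_-/k+o(1)\big]\Big). \tag{13}$$
Since $k+\mu_-/k<c^*$ on $(\ell,c^*/2)$, (11) forces $\kappa_0\le\ell$. Since $\nu$ has mass arbitrarily close to $\kappa_0$, (11) also forces $\limsup q\le\gamma(\kappa_0)$. As $\gamma$ is strictly decreasing on $(0,\ell]$, (13) now gives
$$\nu_t([\delta,\sigma])\to0\quad\text{for every }\sigma<\kappa_0. \tag{14}$$

**Step 2: a criterion for the minimal wave.** Let $t_n\to-\infty$, and let $v$ be a subsequential limit of $u(t_n+t,X(t_n)+x)$. It is a decreasing transition front for $f_-$, with position $Y(t)=\lim(X(t_n+t)-X(t_n))$, and $-v_x/v$ is uniformly Hölder continuous in $x$.

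Suppose that $\nu_{t_n}([\delta,\sigma])\to0$ for every $\sigma<\ell$. By (7), the same holds at the times $t_n+t$ for each fixed $t$. The integral term in (10) then disappears in the limit. So $v$ satisfies (12) at all times and for every $\sigma<\ell$. By Proposition 7, $v=\phi_{c^*}(x-c^*t)$.

With (14), this proves the proposition with $\kappa=\ell$ when $\nu=0$ or $\kappa_0=\ell$.

**Step 3: a dichotomy when $\kappa_0<\ell$.** Now $|\nu_t|\le C$. If $t_n\to-\infty$ and $|\nu_{t_n}|\to0$, then Step 2 gives $X(t_n)-X(t_n-1)\to c^*$. Hence
$$\frac{d\nu_{t_n-1}}{d\nu_{t_n}}(k)\to e^{kc^*-k^2-\mu_-}$$
uniformly on $[\delta,\kappa_0]$, and the maximum of this limit is less than $1$. Therefore there are $a_0,\beta>0$ and $T$ such that
$$t\le T\ \text{ and }\ |\nu_t|\le a_0\quad\Longrightarrow\quad|\nu_{t-1}|\le e^{-\beta}|\nu_t|.$$

If $|\nu_t|\le a_0$ for some $t\le T$, iteration and (7) give $|\nu_t|\to0$ as $t\to-\infty$. Step 2 then gives the conclusion with $\kappa=\ell$.

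Otherwise $|\nu_t|\asymp1$. Fix $\sigma\in(\kappa_0,\ell)$, and let $v$ be any limit as in Step 2. By (10), (11) and (14), $v(t,Y(t)+R+y)$ is within a factor $e^{\pm\varepsilon(R)}$ of
$$\alpha(t)e^{-\kappa_0(R+y)}\big(1-e^{-2(\sigma-\kappa_0)y}\big)+O(ye^{-\sigma y})\qquad(y\ge1),$$
where $\alpha(t)\asymp1$ and the error is uniform in $t$. Letting $y\to\infty$ and then $R\to\infty$ shows that $-v_x/v\to\kappa_0$ ahead of the front. Proposition 7 gives the conclusion with $\kappa=\kappa_0$. ∎

**Proposition 13.** *For every $t$, $w(t,x)\to\lambda$ as $x\to+\infty$, where $\lambda=\min\operatorname{supp}\nu$ if $\nu\ne0$, and $\lambda=L$ if $\nu=0$. In particular $(\kappa,\lambda)$ satisfies (4).*

*Proof.* Let $t\le0$. We first show that $-\ln u(t,x)/x\to\lambda$. If $\nu\ne0$, this follows from (10) with $\sigma\in(\lambda,c^*/2)$.

If $\nu=0$, then $\kappa=\ell$ and $X'\to c^*$. Lemma 9(2) gives a lower bound $\beta e^{-\Lambda y}$ for every $\Lambda>L$. By (10) and (11), we have a uniform upper bound $Ce^{-\sigma y}$ for every $\sigma<c^*/2$. This suffices if $\ell=L$. If $\ell<L$, Lemma 9(3) extends the upper bound to every exponent below $L$.

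Now use (10) with $\sigma=\delta$ and any $R$, and put $\psi=\ln Q$. As $y\to\infty$, the convex functions $r\mapsto\psi(y^2r)/y$ converge to $-(\lambda-\delta)\sqrt r$. So their derivatives at $r=1$ converge, which means $\frac{d}{dy}\psi(y^2)\to-(\lambda-\delta)$. Hence
$$\limsup_{x\to+\infty}\Big|\int_x^{x+h}w(t,\cdot)-\lambda h\Big|\le2\varepsilon(R).$$
Let $R\to\infty$ and use Lemma 11. Since the origin of time is arbitrary, the result holds for all $t$. ∎

We call $(\kappa,\lambda)$ the *type* of the past front.

## 5. Construction of past fronts

**Type $(k,k)$ for $0<k<\ell$.** Solve (1) from time $-n$ with datum $\underline u(-n)$ from Lemma 4, and let $n\to\infty$ along a subsequence. This gives an entire solution $0<U_k<1$ with $U_k\asymp\min(1,E_k)$ for very negative times. At such times $f\ge f_-/2$. Compactness and comparison with the ODE therefore show that $U_k\to1$ uniformly as $E_k\to\infty$. So $U_k$ is a past front, with past speed $\gamma(k)$ and decay rate $k$.

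**Type $(\ell,L)$.** We use Nadin's critical front [N]. Let $u_n$ start at time $-n$ from a step function, translated so that $u_n(0,0)=1/2$. It is steeper than $U_k$. So the $u_n$ satisfy (2) and (9) on $[-n,0]$ uniformly in $n$, relative to their own $1/2$-levels. The first bound in (7) and Lemma 9(1) then also hold uniformly in $n$.

A subsequential limit $u^*$ is a past front steeper than every $U_k$. Thus $\lambda\ge\ell$, and $\kappa=\ell$ by (4). If $\ell<L$, the comparison in the proof of Lemma 9(3) applies to $u_n$ with $s=-n$. No term $Ce^{-\sigma y}$ is needed, because $u_n(-n)$ vanishes on the half-line used there. It gives $\lambda\ge\Lambda$ for every $\Lambda<L$. So $\lambda=L$ in all cases.

The other types come from the next lemma, which replaces the subadditivity available in the KPP case. It uses a shift in the manner of Fife and McLeod [FM].

**Lemma 14.** *Let $u^0$ be a past front with type $(\kappa,\lambda_0)$ and position $X$. Let $0<k<\min(\lambda_0,\sqrt{\mu_-})$ and $a(t)=E_k(t,X(t))$. Suppose that $a(t)\to0$ as $t\to-\infty$ and that $\rho=\sqrt a+\omega(2\sqrt a)+\zeta$ is integrable near $-\infty$. Then there is a past front of type $(\kappa,k)$.*

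*Proof.* We work at very negative times. For $s\ge0$, $0\le b\le2a$ and $s+b\le1$,
$$f(t,s+b)-f(t,s)-\mu(t)b\le C_0\rho(t)(s+b),\qquad C_0=4K+2. \tag{15}$$
Indeed, if $s\ge\sqrt a$, the left side is at most $4Ka\le4K\sqrt a\,s$. Otherwise $s+b\le2\sqrt a$, and (D−) applies.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Put $J(t)=\int_{-\infty}^t\rho$ and
$$\tilde u=u^0(t,x-C_1J(t)),\qquad b=e^{C_0J(t)}\chi(x-X(t))E_k,\qquad W=\tilde u+b.$$
Restrict to times at which $C_1J\le1$ and $e^{C_0J}\le2$, so that $b\le2a$. Since $X'$ is bounded, (7) gives
$$b_t-b_{xx}-\mu b\ge C_0\rho b-Ca\,\mathbf 1_{0\le x-X(t)\le1}\ge C_0\rho b-C'\rho\tilde u,$$
with $C'$ independent of $C_1$. By Lemma 11 and (15), wherever $x\ge X(t)$ and $W\le1$,
$$W_t-W_{xx}-f(t,W)\ge(C_1\beta-C'-C_0)\rho\tilde u\ge0$$
if $C_1$ is large. For $x<X(t)$ we have $b=0$, and the left side is nonnegative because $u^0_x<0$. So $\min(1,W)$ is a supersolution.

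Take $\underline u$ from Lemma 4 with $\varepsilon_0\le\inf_{x\le X(t)+1}u^0$. Then $\max(u^0,\underline u)\le\min(1,W)$. Solving from times $-n$ and passing to the limit gives an entire solution that lies between these two functions at very negative times. The bounds show that it is a past front with position $X+O(1)$ and decay rate $k$. ∎

If $k<\kappa$, then $a$ decays exponentially by (13), so $\rho$ is integrable by the Dini condition. Applying Lemma 14 to $U_\kappa$ and to $u^*$ gives every type with $0<\lambda<\kappa\le\ell$. We have thus obtained all pairs (4), except $(\ell,\ell)$ when $\ell<L$.

## 6. Proofs of the main results

**Theorem 1(a) and (b).** Part (a) follows from Lemmas 8 and 11 and Propositions 12, 13 and 6. Under (D+), Proposition 6 also shows that every past front satisfies (2) on all of $\mathbb R$. So Section 5 proves (b). ∎

**Theorem 1(c).** By the Hadeler–Rothe formula [HaR], the minimal speed of $s(1-s)(1+ds)$ is $2$ for $0\le d\le2$ and $(d+2)/\sqrt{2d}$ for $d\ge2$. Hence
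$$c^*_-=\tfrac54,\quad \ell_-=\tfrac14,\quad L_-=1,\quad \ell_+=2,\quad \gamma_+(1)=5,\quad \gamma_+(\tfrac14)=\tfrac{65}4 .$$
By (a) and (b), it remains only to decide whether $\lambda=1/4$ occurs.

Suppose $\mu=1/4$ for $t\le-1$, and let $u$ be a front with $\lambda=\ell_-$. Then $\nu$ has no mass below $\ell_-$. By Lemma 11 and Proposition 7, $u$ is the minimal wave for $t\le-1$. That wave has decay rate $L_-$, a contradiction.

Suppose instead that $\mu=1/4+|t|^{-1/2}$ for $t\le-1$. Direct substitution shows that
$$u^0=\big(1+e^{x-X(t)}\big)^{-1},\qquad X(t)=t+M(t),$$
solves (1). Its type is $(1/4,1)$. For $k=1/4$ and $t\le-1$,
$$a(t)=\exp\Big(\tfrac34\int_0^t(\mu-\tfrac14)\Big)\asymp e^{-\frac32\sqrt{|t|}}.$$
Here we can take $\omega(s)=Cs$ and $\zeta=0$, so Lemma 14 gives a front of type $(1/4,1/4)$. ∎

**Corollary 2.** The convergence and the range of speeds follow from Theorem 1.

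If $c_-=c_+=c^*$, then $\lambda\ge\ell$, so $\nu$ has no mass below $\ell$. Lemma 11 and Proposition 7(1) show that $u$ is a travelling wave.

If $c_-=c_+>c^*$, then $\lambda=\kappa<\ell$. By Propositions 12 and 13, $\nu$ is a point mass at $\kappa$ and $|\nu_t|\asymp1$. Then (10) and (11) give $w\to\kappa$ ahead of the front, and Proposition 7(2) applies. ∎

**Theorem 3.** Section 4 uses only (H) and (D−). It gives (5) as $t\to-\infty$, and shows that each $u(T)$ is a profile with $w(T,+\infty)=\lambda\le\kappa$.

For the future we use Uchiyama's theorem [U, Theorems 8.1, 8.2, 8.5], in the form used in [HR1, Section 3.2]: *for a monostable KPP nonlinearity, the solution starting from a profile $a$ with $-a'/a\to\lambda>0$ at $+\infty$ converges in shape to $\phi_{\gamma(\lambda)}$.*

For large $T$, $u$ lies between the solutions for $(1-\varepsilon)f_+$ and $(1+\varepsilon)f_+$ with datum $u(T)$. Letting $\varepsilon\to0$ gives $X(t)/t\to\gamma_+(\lambda)\ge\gamma_+(\kappa)$, which is (3).

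Under (D+), Proposition 6 gives (5) as $t\to+\infty$. Under (R+), let $v$ be the solution for $f_+$ with $v(T)=u(T)$, and put
$$B(t)=\exp\Big(\mu_+\int_T^t\sup_s\Big|\frac{f(\tau,s)}{f_+(s)}-1\Big|\,d\tau\Big).$$
As in [HR1], the KPP property makes $v/B$ a subsolution and $\min(1,Bv)$ a supersolution of (1). So $|u-v|\le B(\infty)-1$ for $t\ge T$, and this bound tends to $0$ as $T\to\infty$. Each such $v$ converges in shape to $\phi^+_{\gamma_+(\lambda)}$, hence so does $u$. ∎

## References

- [A] S. Angenent, The zero set of a solution of a parabolic equation, *J. Reine Angew. Math.* 390 (1988).
- [AW] D. G. Aronson, H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, *Adv. Math.* 30 (1978).
- [BH1] H. Berestycki, F. Hamel, Generalized travelling waves for reaction-diffusion equations, *Contemp. Math.* 446 (2007).
- [BH2] H. Berestycki, F. Hamel, Generalized transition waves and their properties, *Comm. Pure Appl. Math.* 65 (2012).
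- [FM] P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Ration. Mech. Anal.* 65 (1977).
- [GWZ] H. Guo, K. Wang, M. Zhou, The Hamel–Nadirashvili conjecture for the Fisher–KPP equation, arXiv:2610.27896 (2026).
- [HaR] K. P. Hadeler, F. Rothe, Travelling fronts in nonlinear diffusion equations, *J. Math. Biol.* 2 (1975).
- [HN] F. Hamel, N. Nadirashvili, Travelling fronts and entire solutions of the Fisher-KPP equation in $\mathbb R^N$, *Arch. Ration. Mech. Anal.* 157 (2001).
- [HR1] F. Hamel, L. Rossi, Admissible speeds of transition fronts for non-autonomous monostable equations, *SIAM J. Math. Anal.* 47 (2015). Numbering follows arXiv:1411.5808.
- [HR2] F. Hamel, L. Rossi, Transition fronts for the Fisher-KPP equation, *Trans. Amer. Math. Soc.* 368 (2016).
- [KPP] A. N. Kolmogorov, I. G. Petrovsky, N. S. Piskunov, Étude de l'équation de la diffusion avec croissance de la quantité de matière et son application à un problème biologique, *Bull. Univ. État Moscou* A1 (1937).
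- [N] G. Nadin, Critical travelling waves for general heterogeneous one-dimensional reaction-diffusion equations, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 32 (2015).
- [NR] G. Nadin, L. Rossi, Propagation phenomena for time heterogeneous KPP reaction-diffusion equations, *J. Math. Pures Appl.* 98 (2012).
- [P] P. Poláčik, Propagating terraces and the dynamics of front-like solutions of reaction-diffusion equations on $\mathbb R$, *Mem. Amer. Math. Soc.* 264 (2020).
- [U] K. Uchiyama, The behavior of solutions of some non-linear diffusion equations for large time, *J. Math. Kyoto Univ.* 18 (1978).
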